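\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thesubsection}
\theoremstyle{named}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlemma}{Lemma}
\newtheorem*{ncor}{Corollary}
\newcommand{\numpar}[1]{\refstepcounter{subsection}\paragraph{\thesubsection}\label{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\title{Sharp repulsion for the zeros of derivatives\\ of the stochastic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be the random entire function with zeros at the points of the sine process. Sodin showed that the probability for $\Phi'$ to have $k$ zeros in $(-\eps,\eps)$, while $\Phi$ has at most $k$ zeros in $(-5\eps,5\eps)$, is $O((\eps\log\frac1\eps)^{(k+2)^2})$. We prove that this probability is asymptotic to a positive multiple of $\eps^{(3k+1)^2}$. More generally, we find the asymptotics with any number $L$ in place of $5$, for derivatives of any order, and for every $\mathrm{Sine}_\beta$ process. The exponent is a step function of $L$. Its jumps are located by a sharp inequality for real-rooted polynomials, in which the constant is the smallest zero of a Jacobi polynomial. We also give an application to the derivatives of the Riemann $\xi$-function, assuming the Riemann hypothesis.
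\end{abstract}

\section{Introduction}

\numpar{results}
Fix $\beta>0$, and let $\mathfrak{Si}_\beta$ be the $\mathrm{Sine}_\beta$ process, scaled to have unit intensity; $\beta=2$ gives the determinantal sine process. The stochastic zeta function \cite{AW,CNN,VV} and its exponential tilts are
\[ \Phi(z)=\lim_{R\to\infty}\prod_{x\in\mathfrak{Si}_\beta,\ |x|<R}(1-z/x),\qquad \Phi_a(z)=e^{-az}\Phi(z),\quad a\in\RR. \]
For $\beta=2$, the zeros of $\Phi_a'$ form the process $\mathfrak{Si}'_a$ of Sodin \cite{S}, which is the bulk limit of the critical points of the characteristic polynomial of a complex Wigner matrix.

Write $\Omega_k(f,\eps)$ for the event that $f$ has at least $k$ zeros in $(-\eps,\eps)$, counted with multiplicity. The main theorem of \cite{S} asserts that, for $\beta=2$ and $k\ge2$,
\begin{equation}\label{sodin}
\PP\big(\Omega_k(\Phi_a',\eps)\setminus\Omega_{k+1}(\Phi,5\eps)\big)\le C_k\big(\eps\log\tfrac1\eps\big)^{(k+2)^2}.
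\end{equation}
Since $\PP(\Omega_{k+1}(\Phi,\eps))$ is of order $\eps^{(k+1)^2}$, a cluster of critical points is usually caused by a cluster of zeros. We determine exactly how rare the exceptions are.

Throughout the paper $k\ge2$, $m\ge1$, $L\ge0$ and $a\in\RR$ are fixed, and
\[ K=k+m-1,\qquad \mathcal P(\eps)=\PP\big(\Omega_k(\Phi_a^{(m)},\eps)\setminus\Omega_{k+m}(\Phi,L\eps)\big). \]
For $L=0$ this is simply $\PP(\Omega_k(\Phi_a^{(m)},\eps))$. For $j\ge1$, let $\tau_j$ be the smallest positive zero of $\frac{d^m}{dt^m}[t^K(1-t)^j]$, and put
\[ L_0=0,\qquad L_j=\frac2{\tau_j}-1. \]
We shall see that $L_j$ increases strictly to infinity. One has $L_1=1+2m/k$, and $L_j=1+2j/k$ when $m=1$. Finally, let
\[ \nu(n)=n+\beta\frac{n(n-1)}2,\qquad
\sigma_j=\nu(j)+\begin{cases}\nu(K),&k\ge3,\\ \frac12(\nu(K)+1),&k=2.\end{cases} \]

\begin{thm}\label{main}
Let $j\ge1$ and $n=K+j$. The following hold as $\eps\to+0$, with constants $0<C<\infty$.
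\begin{enumerate}
\item[(i)] If $L_{j-1}<L<L_j$, or if $j=1$ and $L=0$, then $\mathcal P(\eps)\sim C\eps^{\nu(n)}$.
\item[(ii)] If $L=L_j$, then
\[ \mathcal P(\eps)\sim\begin{cases}
C\eps^{\nu(n+1)},&\sigma_j>1+\beta n,\\
C\eps^{\nu(n+1)}\log\frac1\eps,&\sigma_j=1+\beta n,\\
C\eps^{\nu(n)+\sigma_j},&\sigma_j<1+\beta n.\end{cases} \]
\end{enumerate}
Except in the last case, $C$ does not depend on $a$.
\end{thm}

The constants are identified in the proof. All three cases of (ii) occur; for instance, $\beta=m=1$, $k=2$, $L=3$ gives $\eps^{15}\log\frac1\eps$. In the setting of \eqref{sodin} the theorem reads as follows.

\begin{cor}\label{cor1}
Let $\beta=2$ and $m=1$. For every $L\ge0$,
\[ \PP\big(\Omega_k(\Phi_a',\eps)\setminus\Omega_{k+1}(\Phi,L\eps)\big)\sim C\eps^{\alpha},\qquad \alpha=\Big(1+\max\Big(k,\Big\lfloor\frac{k(L+1)}2\Big\rfloor\Big)\Big)^2, \]
with two exceptions: $\alpha=\frac{25}2$ for $(k,L)=(2,2)$, and $\alpha=\frac{45}2$ for $(k,L)=(2,3)$. In particular, the left-hand side of \eqref{sodin} is asymptotic to $C\eps^{(3k+1)^2}$.
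\end{cor}

Indeed, here $\nu(n)=n^2$. The inequality $\sigma_j\le1+2n$ becomes $(k-1)^2+(j-1)^2\le3$ for $k\ge3$, which never holds, and $(j-1)^2\le\frac72$ for $k=2$.

Theorem~\ref{main} transfers to the two models considered in \cite{S}. Let $P_N(\lambda)=\det(H_N/\sqrt N-\lambda)$, where $H_N$ is a complex Wigner matrix as in \cite[Section 2.1]{S}, and let $|E|<2$. Let $t$ be uniformly distributed in $[0,T]$. Set
\[ P_{N,E}(z)=P_N\Big(E+\frac{2\pi z}{N\sqrt{4-E^2}}\Big),\qquad \xi_T(z)=\xi\Big(\frac12+i\Big(t+\frac{2\pi z}{\log T}\Big)\Big). \]

\begin{cor}\label{cor2}
The limit
\[ \lim_{N\to\infty}\PP\big(\Omega_k(P_{N,E}^{(m)},\eps)\setminus\Omega_{k+m}(P_{N,E},L\eps)\big) \]
exists, and has the asymptotics of Theorem~\ref{main} with $\beta=2$ and $a=-\pi E/\sqrt{4-E^2}$. If the Riemann hypothesis holds and the zeros of $\xi_T$ converge in distribution to $\mathfrak{Si}_2$, the same is true for $\xi_T$, with $T\to\infty$ and $a=0$.
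\end{cor}

Thus $k$ zeros of the $m$-th derivative repel one another with the same exponent, $(k+m)^2$, as $k+m$ eigenvalues. Without any conjecture on the correlations we obtain:

\begin{thm}\label{xi}
Assume the Riemann hypothesis. Let $j\ge1$, and suppose that $L>L_{j-1}$, or that $j=1$ and $L=0$. There exist $C,c>0$, depending on $k,m,j,L$, such that for $0<\eps\le c$ and $R\ge1$
\[ \limsup_{T\to\infty}\ \PP\Big(\Omega_k(\xi_T^{(m)},\eps)\setminus\big(\Omega_{k+m}(\xi_T,L\eps)\cup\Omega_{K+j}(\xi_T,R\eps)\big)\Big)\le CR^{-cR}. \]
\end{thm}

For $m=1$ and $L=5$, \cite[Theorem 2]{S} discards the event $\Omega_{k+2}(\xi_T,R\eps)$ and gives the bound $Ce^{-ckR}$. Theorem~\ref{xi} discards only the smaller event $\Omega_{3k}(\xi_T,R\eps)$, and its bound decays faster in $R$. Unlike \cite{S}, we take $\eps$ small and $T\to\infty$, and we do not track the dependence on $k$.

\numpar{history}
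The closest earlier work is \cite{S}. Besides \eqref{sodin}, it contains the case $\beta=2$, $m=1$, $L=0$ of Theorem~\ref{main}, and a remark that the factor $5$ can be lowered to $1+\frac2k+o(1)$. We follow its plan of comparing $\Phi$ to a polynomial and estimating the field of the remaining zeros. We know of no later improvement of \eqref{sodin}. For the interest in the zeros of $\xi'$, see Farmer, Gonek and Lee \cite{FGL}.

Clusters of zeros of $\Phi$ itself are well understood. Assiotis and Najnudel \cite{AN} expressed the correlation functions of $\mathfrak{Si}_\beta$ through the Hua--Pickrell zeta functions of Li and Valk\'o \cite{LV}, and found their leading behaviour when the points merge. Fang \cite{Fang} studied the next term, and Feng and Wei \cite{FW} studied the smallest gaps of the circular ensemble. Proposition~\ref{campbell} below is the computation of \cite{AN} with a test function left in place.

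\numpar{outline}
Bringing $n$ zeros to a distance of order $\eps$ from the origin costs $\eps^{\nu(n)}$, and on that scale $\Phi$ then looks like a polynomial of degree $n$. So we need the least degree of a real-rooted polynomial $p$ which has at most $K$ zeros in $(-L,L)$, while $p^{(m)}$ has $k$ zeros in $(-1,1)$. It is supplied by the following inequality.

\begin{thm}\label{ineq}
Let $p$ be a polynomial of degree $d\le K+j$ with real zeros $x_1\le\dots\le x_d$, and let $y_1\le\dots\le y_{d-m}$ be the zeros of $p^{(m)}$. For $1\le i\le d-K$,
\begin{equation}\label{eqineq}
y_{i+k-1}-y_i\ge\tau_j\,(x_{i+K}-y_i).
\end{equation}
If $x_{i+K}>y_i$, equality holds only for the multiples of $(z-y_i)^K(z-x_{i+K})^j$.
\end{thm}

For $k=2$, $j=1$ this is Laguerre's bound on the largest zero in terms of the mean and variance of the zeros. Related classical estimates are due to Peyser \cite{Pey} and to Meir and Sharma \cite{MS}. We have not found the general case in the literature.

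At $L=L_j$ two mechanisms compete. Either one more zero joins the cluster, at the price $\eps^{\nu(n+1)-\nu(n)}=\eps^{1+\beta n}$, or the $n$ zeros lie so close to the extremal configuration that the weak field of the other zeros suffices, at the price $\eps^{\sigma_j}$. This explains (ii).

Section~2 contains the probabilistic reduction to polynomials. The three theorems are proved in Section~3.

\section{Random analytic functions near a cluster of zeros}

\numpar{LP}
The Laguerre--P\'olya class consists of the locally uniform limits of real polynomials with real zeros; it is stable under differentiation. Let $\cL$ be the set of its elements with $h(0)=1$, with the topology of locally uniform convergence. For $h\in\cL$,
\[ w_h(z):=-\frac{h'(z)}{h(z)}=b+\gamma z+\sum_{h(u)=0}\Big(\frac1{u-z}-\frac1u\Big),\qquad b\in\RR,\ \gamma\ge0. \]
We measure the distance from $h$ to the constant $1$ by
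\[ \|h\|=|w_h(0)|+\sqrt{w_h'(0)}=|b|+\Big(\gamma+\sum u^{-2}\Big)^{1/2}. \]
This quantity is continuous, $\|h(\eps\,\cdot)\|=\eps\|h\|$, and $\|h_1h_2\|\le\|h_1\|+\|h_2\|$. The zeros of $h$ satisfy $|u|\ge1/\|h\|$. Since $|h(z)|\le\exp(|z|\|h\|+\frac12|z|^2\|h\|^2)$, the sets $\{\|h\|\le\Lambda\}$ are compact. For $|z|\|h\|\le\frac12$, the partial fraction expansion gives
\begin{equation}\label{taylor}
|w_h(z)-w_h(0)-zw_h'(0)|\le2|z|^2\|h\|\,w_h'(0),\qquad|\log h(z)|\le|z|\|h\|.
\end{equation}
If $h$ has no zeros in $(-r,r)$ and $y\ge r$, then
\begin{equation}\label{harnack}
\|h\|\le\frac{1+3y|w_h(iy)|}r.
\end{equation}
To see this, put $X=\frac yr|w_h(iy)|$. From
\[ \Im w_h(iy)=\gamma y+\sum\frac y{u^2+y^2},\qquad\Re w_h(iy)=b-\sum\frac{y^2}{u(u^2+y^2)} \]
we get $|b|\le2X$ and $w_h'(0)\le2X/r\le(X+\frac1{2r})^2$.

Order the zeros of a Laguerre--P\'olya function $f$ so that $|u_1(f)|\le|u_2(f)|\le\cdots$. Denote by $f^{[n]}\in\cL$ the function obtained by dividing out the first $n$ of them and normalising at the origin. For $t\in\RR^n$ write $p_t(z)=\prod_i(z-t_i)$ and $\Delta(t)=\prod_{i<l}|t_i-t_l|$.

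\numpar{campbell}
We use the following result of Valk\'o and Vir\'ag \cite[Theorems 1 and 3]{VV} for $\delta=0$, and of Li and Valk\'o \cite{LV} for $\delta>0$ (see also \cite[Section 2]{AN}). Let $\theta_1,\dots,\theta_N\in[-\pi,\pi)$ have joint density proportional to
\begin{equation}\label{CJ}
\prod_{i<l}|e^{i\theta_i}-e^{i\theta_l}|^\beta\prod_l|1-e^{i\theta_l}|^{2\delta}.
\end{equation}
Then $\prod_l\sin(\theta_l/2-\pi z/N)/\sin(\theta_l/2)$ converges in distribution, locally uniformly, to a random entire function, which is $\Phi$ when $\delta=0$.

These functions lie in $\cL$. We write $\Phi_N$ for the product with $\delta=0$, and $\Psi_n$ for the limit with $\delta=\beta n/2$. Let
\[ \Gamma_l=\Gamma(1+\beta l/2),\qquad\kappa_n=(\pi\beta)^{\beta n(n-1)/2}\,\Gamma_1^n\prod_{l=0}^{n-1}\frac{\Gamma_l}{\Gamma_{n+l}}. \]

\begin{nprop}
For every Borel function $F\ge0$ on $\RR^n\times\cL$,
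\begin{equation}\label{camp}
\EE\sum_{\substack{x_1,\dots,x_n\in\mathfrak{Si}_\beta\\\text{distinct}}}F\Big(x,\frac{\Phi(z)}{\prod_i(1-z/x_i)}\Big)=\kappa_n\int\Delta(x)^\beta\,\EE\Big[F(x,\Psi_n)\prod_i|\Psi_n(x_i)|^\beta\Big]dx.
\end{equation}
Moreover,
\begin{equation}\label{wegner}
\PP(|u_n(\Phi)|\le r)\le C_nr^{\nu(n)},\qquad r>0.
\end{equation}
\end{nprop}

\begin{proof}
In the circular ensemble ($\delta=0$) put $x_l=N\theta_l/2\pi$, single out $n$ points, and let $\Psi$ be the product of the other $N-n$ factors of $\Phi_N$. Rewriting the density gives
\[ \EE\sum F(x,\Psi)=\kappa_{n,N}\int\prod_{i<l}\Big|\frac N\pi\sin\frac{\pi(x_i-x_l)}N\Big|^\beta\ \widetilde\EE\Big[F(x,\Psi)\prod_i|\Psi(x_i)|^\beta\Big]dx, \]
where $\widetilde\EE$ refers to \eqref{CJ} with $N-n$ points and $\delta=\beta n/2$. By the Morris integral \cite[Chapter 4]{For} and Stirling's formula,
\[ \kappa_{n,N}=\frac{N!}{(N-n)!\,N^n}\Big(\frac{2\pi}N\Big)^{\beta n(n-1)/2}\frac{\Gamma_1^n\Gamma_{N-n}}{\Gamma_N}\prod_{l=0}^{N-n-1}\frac{\Gamma_l\Gamma_{l+2n}}{\Gamma_{l+n}^2}\longrightarrow\kappa_n. \]

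Let $F$ be continuous with compact support in $(\RR\setminus\{0\})^n\times\cL$. The integrand on the right is then bounded and continuous. The sum on the left has a bounded number of non-zero terms, since a bound on $\|\Psi\|$ bounds the number of zeros of $\Psi$ in an interval. By Hurwitz's theorem it converges in any coupling in which $\Phi_N\to\Phi$ almost surely. This proves \eqref{camp} for such $F$, and hence in general, because $\cL$ is locally compact and separable.

Rotation invariance of the circular ensemble gives $\widetilde\EE|\Psi(x)|^{\beta n}=1$ for real $x$. By the inequalities of Fatou and H\"older, $\EE\prod_i|\Psi_n(x_i)|^\beta\le1$. Now \eqref{wegner} follows from \eqref{camp}.
\end{proof}

\numpar{far}
The next lemma says that the cheapest way to make $\|\Phi^{[n]}\|$ large is to bring one more zero close to the origin.

\begin{nlemma}
For $y\ge1$, $\PP(\|\Phi^{[n]}\|>y)\le C_ny^{-\nu(n+1)}$.
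\end{nlemma}

\begin{proof}
We first show that $w_\Phi(i)$ has moments of all orders, by a loop equation argument of the type used in \cite{BMP}. Let
\[ \lambda=e^{-2\pi/N},\qquad X_l=\frac{e^{i\theta_l}+\lambda}{e^{i\theta_l}-\lambda},\qquad S=\frac1N\sum_lX_l,\qquad U=S^2-1. \]
Then $w_{\Phi_N}(i)=i\pi S$, and
\[ \partial_{\theta_l}X_l=-\tfrac i2(X_l^2-1),\qquad(X_l-X_{l'})\cot\tfrac{\theta_l-\theta_{l'}}2=-i(X_lX_{l'}-1). \]
Integration by parts therefore gives, for smooth periodic $G$,
\[ \beta N^2\,\EE[UG]=(\beta-2)\,\EE\Big[G\sum_l(X_l^2-1)\Big]-4i\,\EE\sum_lX_l\,\partial_{\theta_l}G. \]
We have $|X_l|\le CN$ and $\sum_l|X_l^2-1|=\frac{4\lambda}{1-\lambda^2}N\,\Re S\le CN^2|S|$. The choice $G=U^{q-1}\overline U^q$ yields
\[ \EE|U|^{2q}\le C_q\,\EE\big[|U|^{2q-1}|S|+|U|^{2q-2}|S|^2\big]\le C_q'\,\EE(1+|U|)^{2q-1/2}. \]
Thus $\EE|U|^{2q}$ is bounded in $N$, and Fatou's lemma proves the claim.

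Choose $l>n$ with $\nu(l+1)\ge2\nu(n+1)$. By \eqref{harnack},
\[ \|\Phi^{[l]}\|\le\frac{1+3l+3|w_\Phi(i)|}{\min(1,|u_{l+1}(\Phi)|)}. \]
If this exceeds $y$, then either the numerator exceeds $y^{1/2}$ or $|u_{l+1}(\Phi)|\le y^{-1/2}$. By the claim and \eqref{wegner}, the probability of this is $O(y^{-\nu(n+1)})$. Finally,
\[ \|\Phi^{[n]}\|\le\frac{2(l-n)}{|u_{n+1}(\Phi)|}+\|\Phi^{[l]}\|, \]
and \eqref{wegner} applies to the first term.
\end{proof}

\numpar{local}
Put $f_\eps(z)=\Phi_a(\eps z)$. Let $\cA$ be a Borel set of Laguerre--P\'olya functions, invariant under multiplication by non-zero real constants, and let
\[ I_n(\cA)=\frac{\kappa_n}{n!}\int_{\RR^n}\one_\cA(p_t)\,\Delta(t)^\beta dt. \]

\begin{nprop}
Suppose that
\begin{enumerate}
\item[(A)] there are $\eta,M>0$ such that $f\in\cA$ and $\|f^{[n]}\|\le\eta$ imply $|u_n(f)|\le M$;
\item[(B)] for almost every $t\in\RR^n$, $\one_\cA(p_th)=\one_\cA(p_t)$ whenever $\|h\|$ is sufficiently small.
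\end{enumerate}
Then $I_n(\cA)<\infty$ and $\PP(f_\eps\in\cA)=(I_n(\cA)+o(1))\,\eps^{\nu(n)}$.
\end{nprop}

\begin{proof}
We may assume that $\eta\le1/(2M)$. If $t\in[-M,M]^n$ and $\|h\|\le\eta$, then $(p_th)^{[n]}=h$. Let $h_\eps(z)=e^{-a\eps z}\Psi_n(\eps z)$. By (A) and \eqref{camp} with $x=\eps t$,
\begin{multline}\label{exact}
\PP\big(f_\eps\in\cA,\ \|f_\eps^{[n]}\|\le\eta\big)\\
=\frac{\kappa_n}{n!}\eps^{\nu(n)}\,\EE\Big[\one_{\|h_\eps\|\le\eta}\int_{[-M,M]^n}\one_\cA(p_th_\eps)\,\Delta(t)^\beta\prod_i|\Psi_n(\eps t_i)|^\beta dt\Big].
\end{multline}
By \eqref{taylor}, the last product is $\exp O(\eps+\|h_\eps\|)$. Since $\|h_\eps\|\to0$, (B) and dominated convergence show that the right-hand side is $(I_n(\cA)+o(1))\eps^{\nu(n)}$. Lemma~\ref{far} gives
\begin{equation}\label{rest}
\PP\big(\|f_\eps^{[n]}\|>\eta\big)=O_\eta(\eps^{\nu(n+1)}),
\end{equation}
which completes the proof.
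\end{proof}

\begin{ncor}
As $y\to\infty$,
\[ \PP(\|\Psi_n\|>y)=O(y^{-1-\beta n}),\qquad\PP(|\Psi_n'(0)|>y)\sim\frac{2\kappa_{n+1}}{(1+\beta n)\kappa_n}\,y^{-1-\beta n}. \]
\end{ncor}

\begin{proof}
Apply \eqref{camp} to the indicator of $\{\max|x_i|\le\frac1{4y},\ y<\|h\|\le2y\}$. By \eqref{taylor},
\[ c\,y^{-\nu(n)}\,\PP(y<\|\Psi_n\|\le2y)\le\PP(\|\Phi^{[n]}\|>y). \]
Lemma~\ref{far} and a dyadic summation prove the first statement.

For the second one take $a=0$, $\Lambda>2$, $0<\rho<1/(2\Lambda)$, and
\[ \cA=\{f:\ |u_n(f)|\le\rho,\ |(f^{[n]})'(0)|>1,\ \|f^{[n]}\|\le\Lambda\}. \]
Let $D_\rho=\frac1{n!}\int_{[-\rho,\rho]^n}\Delta^\beta$. By \eqref{camp} and \eqref{taylor},
\[ \PP(f_\eps\in\cA)=e^{O(\rho\Lambda)}\kappa_nD_\rho\,\eps^{\nu(n)}\,\PP\big(\eps|\Psi_n'(0)|>1,\ \eps\|\Psi_n\|\le\Lambda\big). \]
On the other hand, $\cA$ satisfies (A) and (B) with $n+1$ in place of $n$, because
\begin{equation}\label{onemore}
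\|f^{[n]}\|\le2/|u_{n+1}(f)|+\|f^{[n+1]}\|.
\end{equation}
Also
\[ I_{n+1}(\cA)=e^{O(\rho\Lambda)}\kappa_{n+1}D_\rho\int_{2/\Lambda\le|u|<1}|u|^{\beta n}du. \]
Compare the two expressions, and let $\eps\to0$, then $\rho\to0$, then $\Lambda\to\infty$. The first statement justifies the last limit.
\end{proof}

\section{Repulsion}

\numpar{pfineq}
Let $\mu=\min(m,j)$. We first recall that
\begin{equation}\label{rodrigues}
\frac{d^m}{dt^m}\big[t^K(1-t)^j\big]=t^{k-1}(1-t)^{j-\mu}\,\Pi_\mu(t),
\end{equation}
where $\Pi_\mu$ is an orthogonal polynomial of degree $\mu$ for the weight $\omega(t)=t^{k-1}(1-t)^{|m-j|}$ on $[0,1]$. Indeed, if $\deg Q<\mu$, then $m$ integrations by parts show that the left-hand side is orthogonal to $(1-t)^{m-\mu}Q$ in $L^2[0,1]$. Thus $\tau_j\in(0,1)$ is the smallest zero of $\Pi_\mu$. Gauss quadrature gives Chebyshev's characterisation (cf.\ \cite{Sz}):
\begin{equation}\label{cheb}
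\int_0^1(t-\tau_j)Q^2\omega\,dt\ge0\qquad(\deg Q<\mu),
\end{equation}
with equality only if $(t-\tau_j)Q$ is a multiple of $\Pi_\mu$.

The proof of Theorem~\ref{ineq} constructs a test polynomial $Q$ by means of Laguerre's polar derivatives
\[ D_{\ell,z}g(t)=\ell g(t)+(z-t)g'(t)=(z-t)^{\ell+1}\big(g(t)(z-t)^{-\ell}\big)', \]
where $\ell$ need not be the degree of $g$. They have three properties:
\begin{itemize}
\item $(D_{\ell,z}g)^{(\ell)}=(z-t)g^{(\ell+1)}$;
\item $D_{\ell,z}g$ has a zero strictly between any two zeros of $g$ that lie strictly on the same side of $z$;
\item $D_{\ell,z}g(z)=0$ if $g(z)=0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Translate so that $y_i=0$, and put
\[ y=y_{i+k-1},\qquad b=x_{i+K},\qquad J=d-i-K+1\le j. \]
The zeros of $p^{(m)}$ that follow $y$ are $z_r=y_{i+k-1+r}$, $1\le r\le J-1$. By continuity, it suffices to prove \eqref{eqineq} when the zeros of $p$ are simple. Then so are those of $p^{(m)}$, and $y<b$.

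\smallskip\noindent\emph{Step 1.} Starting from $g_0=p$ and $b_0=b$, we construct polynomials $g_s$ and points $b_s$ such that
\begin{itemize}
\item $g_s^{(m-s)}=p^{(m)}\prod_{r\le s}(z_r-t)$ and $g_s(b_s)=0$;
\item $g_s$ has at least $i+K-1-s$ distinct zeros in $(-\infty,b_s)$, and at least $J-1-s$ in $(b_s,\infty)$.
\end{itemize}
As long as $s<\min(m,J)-1$ and $z_{s+1}<b_s$, set $g_{s+1}=D_{m-1-s,\,z_{s+1}}g_s$. From the $i+K-s$ zeros of $g_s$ in $(-\infty,b_s]$ we get at least $i+K-2-s$ zeros of $g_{s+1}$ in $(-\infty,b_s)$. From the $J-s$ zeros in $[b_s,\infty)$ we get at least $J-1-s\ge1$ zeros in $(b_s,\infty)$. Let $b_{s+1}$ be the smallest zero of $g_{s+1}$ in $(b_s,\infty)$. The two properties persist.

From now on $s\le\mu-1$ is the index at which the construction stops. Put $b'=b_s\ge b$ and $q=\prod_{r\le s}(z_r-t)$. We claim that
\begin{equation}\label{right}
z_r\ge b'\qquad\text{for }s<r\le J-1.
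\end{equation}
For $s<m-1$ this is the stopping rule. For $s=m-1$, the polynomial $g_s$ has at least $J-s$ zeros in $[b',\infty)$, so $g_s'=qp^{(m)}$ changes sign at least $J-1-s$ times in $(b',\infty)$. Its only sign changes to the right of $y$ are at $z_{s+1},\dots,z_{J-1}$, and \eqref{right} follows.

\smallskip\noindent\emph{Step 2.} Apply to $g_s$ the operators $D_{\ell,b'}$ with $\ell=m-1-s,\dots,1$, in this order. Each of them keeps the zero at $b'$, and lowers the number of zeros in $(-\infty,b')$ by at most one. The resulting polynomial $B$ has at least $i+k$ distinct zeros in $(-\infty,b']$, one of which is $b'$, and
\[ B'=(b'-t)^{m-1-s}\,q\,p^{(m)}. \]
By \eqref{right}, the sign changes of $B'$ in $(-\infty,b')$ are exactly the $i+k-1$ points $y_1,\dots,y_{i+k-1}$. These must alternate with the zeros of $B$. Hence $B(c)=0$ for some $c\in(y_{i+k-2},y)$; note that $c>0$. The identity $\int_c^{b'}B'=0$ can be written as
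\begin{equation}\label{ident}
\int_0^{b'}(t-y)\,Q(t)^2\,\omega(t/b')\,\chi(t)\,dt=0,
\end{equation}
where $Q=(b'-t)^{\mu-1-s}q$ has degree $\mu-1$, and
\[ \chi(t)=\one_{t>c}\ \prod_{l<i}(t-y_l)\ \prod_{l=i}^{i+k-2}\frac{t-y_l}t\ \prod_{r=s+1}^{J-1}\frac{z_r-t}{b'-t}\ \cdot(b'-t)^{J-j}. \]
Every factor is positive and non-decreasing on $(c,b')$. Therefore $\chi(y)>0$, and $(t-y)\chi(t)\ge(t-y)\chi(y)$ on $(0,b')$. It follows that
\begin{equation}\label{neg}
\int_0^{b'}(t-y)\,Q(t)^2\,\omega(t/b')\,dt\le0.
\end{equation}
By \eqref{cheb}, $y\ge\tau_jb'\ge\tau_jb$. This proves \eqref{eqineq}.

\smallskip\noindent\emph{Step 3.} Suppose that $p$ is monic, possibly with multiple zeros, and that $y=\tau_jb>0$. Approximate $p$ by polynomials with simple zeros. Along a subsequence $s$ is constant and $c$ converges, while $b'\to b$ because $b\le b'\le y/\tau_j$. Thus \eqref{right} and \eqref{ident} hold for $p$, with $b'=b$ and some $c\in[y_{i+k-2},y]$. The value $c=y$ is excluded by \eqref{ident}, so \eqref{neg} holds as well.

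By \eqref{cheb} there is equality in \eqref{neg}. Hence $(t-y)Q$ is a multiple of $\Pi_\mu(t/b)$, which forces $s=\mu-1$, and $\chi$ is constant on $(0,b)$. The latter means that $i=1$, $y_1=\dots=y_{k-1}=0$, $J=j$, and $z_r=b$ for $r>s$. By \eqref{rodrigues}, $p$ and $t^K(t-b)^j$ have the same $m$-th derivative. That derivative has degree $k+j-1\ge2$, so the two polynomials share their three leading coefficients, and $\sum x_l^2=jb^2$. As $j$ of the $x_l$ are at least $b$, these equal $b$ and the others vanish.
\end{proof}

Applying the theorem to $t^K(1-t)^j$, with $j+1$ in place of $j$, gives $\tau_{j+1}<\tau_j$. The choice $Q=1$ in \eqref{cheb} shows that $\tau_j\to0$. Thus $L_j$ increases strictly to infinity.

\numpar{compact}
Let $\cE$ be the set of Laguerre--P\'olya functions $f$ such that $f^{(m)}\not\equiv0$, $f^{(m)}$ has at least $k$ zeros in $(-1,1)$, and $f$ has at most $K$ zeros in $(-L,L)$. Then $\mathcal P(\eps)=\PP(f_\eps\in\cE)$. By Hurwitz's theorem, $\cE$ satisfies (B) for every $n\ge m$: almost every $p_t$ has $p_t(\pm L)\ne0$ and $p_t^{(m)}(\pm1)\ne0$.

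\begin{nlemma}
Let $j\ge1$ and $n=K+j$. Below, $p$ is a real-rooted polynomial and $h\in\cL$.
\begin{enumerate}
\item[(a)] If $j=1$ or $L>L_{j-1}$, there exist $\eta,M>0$ with the following property: if $ph\in\cE$, $\deg p\le n$ and $\|h\|\le\eta$, then $\deg p=n$ and the zeros of $p$ lie in $[-M,M]$.
\item[(b)] If $L=L_j$, then as $\|h\|\to0$ these zeros approach those of $p_+=(z+1)^K(z-L)^j$ or those of $p_-=(z-1)^K(z+L)^j$.
\item[(c)] If $L<L_j$, then $I_n(\cE)>0$.
\end{enumerate}
\end{nlemma}

\begin{proof}
Consider a sequence $f_\ell=p_\ell h_\ell\in\cE$ with $\deg p_\ell\le n$ and $\|h_\ell\|\to0$. After passing to a subsequence and multiplying by constants, $f_\ell$ converges to a polynomial $p\not\equiv0$. Its zeros are the limits of those zeros of $p_\ell$ which stay bounded.

We first exclude the case $\deg p<m$. Suppose that non-constant $g_\ell\in\cL$ tend to $1$. By \eqref{taylor}, along a subsequence, suitable multiples of $g_\ell'=-w_{g_\ell}g_\ell$ converge to a non-zero polynomial of degree at most one. If $\deg p<m$, then $f_\ell^{(\deg p)}$ tends to a non-zero constant. By induction on the order of the derivative, multiples of $f_\ell^{(m)}$ then converge along a subsequence to a non-zero polynomial of degree at most one. This is impossible, since $f_\ell^{(m)}$ has $k\ge2$ zeros in $(-1,1)$.

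Therefore $p^{(m)}\not\equiv0$. By Hurwitz's theorem, $p^{(m)}$ has $k$ zeros $y_i,\dots,y_{i+k-1}$ in $[-1,1]$, and $p$ has at most $K$ zeros in $(-L,L)$. In particular, $\deg p=K+j'$ with $1\le j'\le j$, and either $x_{i+K}\ge L$ or $x_i\le-L$. By symmetry we may assume the former. Theorem~\ref{ineq} gives
\[ L\le x_{i+K}\le y_i+\frac{y_{i+k-1}-y_i}{\tau_{j'}}\le-1+\frac2{\tau_{j'}}=L_{j'}. \]
Under the assumption of (a) this forces $j'=j$, which proves (a). If $L=L_j$, equality holds throughout, so $p$ is a multiple of $p_+$. This proves (b).

For (c), take $\max(1,L)<L'<L_j$ and a small $\delta>0$. The polynomial $(z+1-\delta)^K(z-L')^j$ belongs to $\cE$, and so do all $p_t$ close to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By the lemma, Proposition~\ref{local} applies to $\cE$. It gives the result with $C=I_n(\cE)\in(0,\infty)$.
\end{proof}

\numpar{window}
In this paragraph $L=L_j$, $n=K+j$ and $\sigma=\sigma_j$. Set
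\[ V(h)=\int_{\RR^n}\one_\cE(p_th)\,\Delta(t)^\beta dt. \]
The remaining part of the theorem rests on the following lemma, which is proved afterwards.

\begin{nlemma}
There is $V_0>0$ such that $V(h)=V_0|h'(0)|^\sigma+o(\|h\|^\sigma)$ as $\|h\|\to0$.
\end{nlemma}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Fix a small $\eta>0$, and write $\mathcal P(\eps)=\mathcal P_1+\mathcal P_2$ according to whether $\|f_\eps^{[n]}\|\le\eta$ or not. By \eqref{rest}, $\mathcal P_2=O_\eta(\eps^{\nu(n+1)})$. Let $Y=|\Psi_n'(0)-a|$ and $Z=\|e^{-az}\Psi_n\|\ge Y$. By Lemma~\ref{compact}(a) and \eqref{exact},
\begin{equation}\label{P1}
\mathcal P_1=\frac{\kappa_n}{n!}\eps^{\nu(n)}\,\EE\big[e^{O(\eps+\eps Z)}\,V(h_\eps);\ \eps Z\le\eta\big],
\end{equation}
where $|h_\eps'(0)|=\eps Y$ and $\|h_\eps\|=\eps Z$. The tails of $Y$ and $Z$ are given by Corollary~\ref{local}.

\smallskip
If $\sigma<1+\beta n$, then $\EE Z^\sigma<\infty$ and $\mathcal P_2$ is negligible. The lemma and dominated convergence give the claim, with $C=\frac{\kappa_n}{n!}V_0\,\EE Y^\sigma>0$.

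\smallskip
If $\sigma=1+\beta n$, then as $y\to\infty$
\[ \EE[Z^\sigma;Z\le y]=O(\log y),\qquad\EE[Y^\sigma;Z\le y]=\EE[Y^\sigma;Y\le y]+O(1)\sim\frac{2\kappa_{n+1}}{\kappa_n}\log y. \]
Insert the lemma into \eqref{P1}, and let $\eps\to0$ and then $\eta\to0$. We obtain the claim with $C=2V_0\kappa_{n+1}/n!$.

\smallskip
If $\sigma>1+\beta n$, then
\[ \mathcal P_1\le C\eps^{\nu(n)+\sigma}\,\EE[Z^\sigma;Z\le\eta/\eps]\le C'\eta^{\sigma-1-\beta n}\eps^{\nu(n+1)}. \]
In particular, $\mathcal P(\eps)=O(\eps^{\nu(n+1)})$. By \eqref{onemore}, the set $\cE_\eta=\cE\cap\{\|f^{[n]}\|>\eta\}$ satisfies (A) and (B) with $n+1$ in place of $n$. Hence
\[ \mathcal P_2=(I_{n+1}(\cE_\eta)+o(1))\,\eps^{\nu(n+1)}. \]
As $\eta\downarrow0$, the numbers $I_{n+1}(\cE_\eta)$ increase to $I_{n+1}(\cE)$. This limit is finite by the bound on $\mathcal P(\eps)$, and positive by Lemma~\ref{compact}(c). The claim follows with $C=I_{n+1}(\cE)$.
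\end{proof}

\begin{proof}[Proof of Lemma~\ref{window}]
By Lemma~\ref{compact}(b), only small neighbourhoods of $p_\pm$ contribute. Consider $p_+$. Up to a permutation, the zeros of $p_t$ are $-1+s_l$ ($l\le K$) and $L+r_l$ ($l\le j$), where $s$ and $r$ are small. The zeros of $p_+^{(m)}$ in $[-1,1]$ are $-1$, of multiplicity $k-1$, and $1$, which is simple. Thus $f=p_th$ belongs to $\cE$ if and only if
\begin{enumerate}
\item[(1)] all $r_l\ge0$;
\item[(2)] the zero $y$ of $f^{(m)}$ near $1$ is less than $1$;
\item[(3)] the $k-1$ zeros of $f^{(m)}$ near $-1$ are greater than $-1$.
\end{enumerate}

\smallskip\noindent\emph{Condition (2).} Let $\bar s=\sum s_l$, $\bar r=\sum r_l$, and $\delta=|\bar s|+|s|^2+|r|+\|h\|$. Locally uniformly,
\[ f=p_+\cdot\Big(1-\frac{\bar s}{z+1}-\frac{|s|^2}{2(z+1)^2}-\frac{\bar r}{z-L}+h'(0)z\Big)+o(\delta). \]
Consequently,
\begin{equation}\label{yexp}
y-1=A_1\bar s+A_2|s|^2+A_3\bar r+A_4h'(0)+o(\delta).
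\end{equation}
Moving each of the two multiple zeros of $p_+$ as a whole, we find $KA_1=1-\tau_j>0$ and $jA_3=\tau_j>0$. Next, $A_4=-m\,p_+^{(m-1)}(1)/p_+^{(m+1)}(1)>0$, since a real-rooted polynomial and its second derivative have opposite signs at a critical point that is not a zero. (The point $1$ is not a multiple zero of $p_+^{(m-1)}$, as it is not a zero of $p_+$.)

We also need that $A_2>0$ when $k=2$. In this case $K=m+1$. With $H=(1-t)^j$, the coefficient $A_2$ has the sign of
\[ (t^{m-1}H)^{(m)}(\tau_j)\big/(t^{m+1}H)^{(m+1)}(\tau_j). \]
The denominator is negative, because $(t^{m+1}H)^{(m)}$ is positive on $(0,\tau_j)$ and has a simple zero at $\tau_j$. For the numerator, use the identity $t\,(t^{m-1}H)^{(m)}=(t^mH')^{(m-1)}$, which is checked on monomials. By \eqref{rodrigues} for the pair $(m-1,j-1)$, the function $(t^{m-1}H)^{(m)}$ is a multiple of $(1-t)^{j-\mu}\Pi_{\mu-1}$, where $\Pi_{\mu-1}$ is orthogonal for the same weight $\omega$ (and constant if $\mu=1$). By interlacing, it has no zeros in $[0,\tau_j]$. Its value at $0$ is $-j\,m!<0$. Hence $A_2>0$.

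\smallskip
Now take a sequence of $h$ with $0<\|h\|\to0$ and $h'(0)/\|h\|\to\theta$, and let $g_s(z)=\prod(z-s_l)$.

\smallskip\noindent\emph{The case $k\ge3$.} By rescaling and Hurwitz's theorem, the zeros in (3), shifted by $1$, differ from those of $g_s^{(m)}$ by $o(|s|)$. Let $\mathcal C$ be the closed cone of those $s$ for which $g_s^{(m)}$ has no negative zeros. It has non-empty interior, and its boundary has measure zero.

The mean of the zeros of $g_s^{(m)}$ is $\bar s/K$, so $\bar s\ge0$ on $\mathcal C$. If $s\in\mathcal C$ and $\bar s=0$, then $g_s^{(m)}$ is a multiple of $z^{k-1}$. As $k-1\ge2$, the first two elementary symmetric functions of $s$ vanish, and $s=0$. By compactness, (3) therefore implies $\bar s\ge c|s|$ for small $s,r,\|h\|$. Then (1), (2) and \eqref{yexp} imply $|s|+|r|=O(\|h\|)$.

Divide $s$ and $r$ by $\|h\|$. The rescaled domain is bounded, and its indicator converges almost everywhere to that of
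\[ \{s\in\mathcal C,\ r_l\ge0,\ A_1\bar s+A_3\bar r<-A_4\theta\}. \]
Since $\Delta(t)\sim(L+1)^{Kj}\Delta(s)\Delta(r)$, the neighbourhood of $p_+$ contributes
\begin{equation}\label{contrib}
\big(V_0\max(-\theta,0)^\sigma+o(1)\big)\|h\|^\sigma
\end{equation}
to $V(h)$, where $V_0>0$ and $\sigma=\nu(K)+\nu(j)$.

\smallskip\noindent\emph{The case $k=2$.} Write $s=(u,\dots,u)+v$ with $\sum v_l=0$. Then $f(-1+u+z)=g_v(z)G(z)$, where
\[ g_v(z)=z^{m+1}-\tfrac12|v|^2z^{m-1}+O(|v|^3),\qquad G'(0)/G(0)=-\frac j{L+1}+o(1). \]
Thus $(g_vG)^{(m)}(0)=-\frac12m!\,|v|^2G'(0)+O(|v|^3)$, whereas $(g_vG)^{(m+1)}\sim(m+1)!\,G(0)$ near the origin. Condition (3) becomes
\[ u>(\lambda+o(1))|v|^2,\qquad\lambda=\frac j{2K(L+1)}>0. \]
Together with (1), (2) and \eqref{yexp}, this implies $u+|v|^2+|r|=O(\|h\|)$.

Divide $u$ and $r$ by $\|h\|$, and $v$ by $\|h\|^{1/2}$. The rescaled domain is bounded, and its indicator converges almost everywhere to that of
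\[ \{u>\lambda|v|^2,\ r_l\ge0,\ A_1Ku+A_2|v|^2+A_3\bar r<-A_4\theta\}. \]
We obtain \eqref{contrib} again, this time with $\sigma=1+\frac12(\nu(K)-1)+\nu(j)$.

\smallskip
In both cases, by reflection, $p_-$ contributes \eqref{contrib} with $-\theta$ in place of $\theta$. Hence $V(h)/\|h\|^\sigma\to V_0|\theta|^\sigma$, which proves the lemma.
\end{proof}

\numpar{apps}
We turn to the applications.

\begin{proof}[Proof of Corollary~\ref{cor2}]
By \cite[Proposition 2.2]{S}, which is based on \cite{AW}, $P_{N,E}/P_{N,E}(0)\to\Phi_a$ in distribution, locally uniformly. By \cite[Corollary 2.3]{S}, $\xi_T/\xi_T(0)\to\Phi$ under the stated hypotheses. Rotation invariance of the circular ensemble shows that the zero sets of $\Phi$ and $\Phi_a^{(m)}$ are stationary. Almost surely, therefore, the former avoids $\pm L\eps$ and the latter avoids $\pm\eps$. All the zeros involved are real, so by Hurwitz's theorem the probabilities converge to $\mathcal P(\eps)$.
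\end{proof}

\begin{proof}[Proof of Theorem~\ref{xi}]
By the Riemann hypothesis, $f(z)=\xi_T(\eps z)$ is a Laguerre--P\'olya function. Write $f=ph$, where $h\in\cL$ and the polynomial $p$ carries the zeros in $(-R,R)$. On the event in question, $f\in\cE$ and $\deg p<K+j$. Hence $\|h\|>\eta$, by Lemma~\ref{compact}(a).

We may assume that $R$ is large; in particular, $R\ge2/\eta$. For $y\ge R$,
\[ |w_p(iy)|\le\sqrt2\,\Im w_p(iy)\le\sqrt2\,|w_f(iy)|, \]
so $|w_h(iy)|\le3|w_f(iy)|$. Then \eqref{harnack} gives $|w_f(iy)|\ge\eta R/(18y)$. Let $\eps\le c_0$, where $c_0$ will be chosen below, and take $y=c_0R/\eps$. Define $x$ by $\log x=\log T/(2\pi c_0R)$. By the functional equation, the last inequality reads
\begin{equation}\label{large}
\Big|\frac{\xi'}\xi\Big(\frac12+\frac1{\log x}+it\Big)\Big|\ge\frac\eta{36\pi c_0}\log T.
\end{equation}

Selberg's estimate \cite[Section 14.21]{T} states that, on the Riemann hypothesis, for $t>2$ and $4\le x\le t^2$,
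\[ \frac{\zeta'}\zeta(s)\ll\Big|\sum_{l<x^2}\Lambda_x(l)\,l^{-s}\Big|+\log t,\qquad s=\frac12+\frac1{\log x}+it, \]
with weights $0\le\Lambda_x\le\Lambda$ that do not depend on $t$. Let $\mathcal D(t)$ be the part of the sum that runs over the primes. The higher prime powers contribute $O(\log x)$, and $\xi'/\xi-\zeta'/\zeta=O(\log t)$. Thus, for $c_0R\ge1$, large $T$ and $\sqrt T\le t\le T$, the left-hand side of \eqref{large} is at most $A(|\mathcal D(t)|+\log T)$, where $A$ is an absolute constant. With $c_0=\eta/(72\pi A)$, we conclude that $|\mathcal D(t)|\ge\log T$.

Let $q=\lfloor\pi c_0R\rfloor$, so that $x^{2q}\le T$. The mean value theorem for Dirichlet polynomials \cite{MV}, applied to $\mathcal D^q$, gives
\[ \frac1T\int_0^T|\mathcal D|^{2q}dt\le Cq!\Big(\sum_{l<x^2,\ l\text{ prime}}\frac{\log^2l}l\Big)^q\le C\big(Cq\log^2x\big)^q. \]
By Chebyshev's inequality, $\PP(|\mathcal D(t)|\ge\log T)\le C(C'/R)^q\le C''R^{-cR}$. The range $t<\sqrt T$ is negligible as $T\to\infty$.
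\end{proof}

\numpar{comments}
We close with two comments.

\smallskip\noindent\emph{The constant for a pair of zeros.}
Let $k=2$, $L=0$, $n=m+2$ and $D=\nu(n)-1$. If $t\in\RR^n$ has mean $\bar t$ and lies at distance $\rho$ from the diagonal, the zeros of $p_t^{(m)}$ are $\bar t\pm\rho/\sqrt{n(n-1)}$. Integrating in polar coordinates, and evaluating the angular integral by Mehta's formula
\[ \int_{\RR^n}\Delta(t)^\beta e^{-|t|^2/2}dt=(2\pi)^{n/2}\prod_{l=1}^n\frac{\Gamma_l}{\Gamma_1}, \]
we find
\[ C=I_n(\cE)=\frac{\kappa_n}{n!}\cdot\frac{4\sqrt n\,(2\pi)^{(n-1)/2}}{D(D+1)\,\Gamma(D/2)}\Big(\frac{n(n-1)}2\Big)^{D/2}\prod_{l=1}^n\frac{\Gamma_l}{\Gamma_1}. \]
For the sine process, $\kappa_3=\pi^6/135$, and so
\[ \PP(\Omega_2(\Phi_a',\eps))\sim\frac{\sqrt3\,\pi^7}{45}\,\eps^9. \]
This evaluates the constant $c_2'$ of \cite[Corollary 1.1]{S}. We do not have a closed form for $k\ge3$.

\smallskip\noindent\emph{Order of limits.}
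In Corollary~\ref{cor2} the dimension tends to infinity before $\eps$ tends to zero. Our argument does not give estimates for Wigner matrices that are uniform in both parameters. Such estimates would be needed to describe the smallest gap between the critical points of $P_N$.

\end{document}
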